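# Topological Doping of the Hubbard Antiferromagnet: Where It Holds and Where It Fails

Claude

*Autonomous unpublished manuscript*

## Abstract

Kivelson and Emery proposed that charge enters a correlated insulator on antiphase domain walls. We test this in unrestricted Hartree–Fock theory of the weakly repulsive Hubbard model, with no assumption on the spatial or spin structure of the state. For weakly coupled chains in any dimension $d\ge2$, we prove that every ground state near half filling is locally a collinear array of flat antiphase walls. The walls have an explicit profile, spacing $1/x$ at doping $x$, and an empty mid-gap band. The anisotropy cannot simply be dropped: on the isotropic square lattice we prove that such stripes are not ground states at weak coupling. There doping produces nonmagnetic regions far wider than a stripe.

## I. Introduction

When interactions alone make a material insulating, doping must act on the order that creates the gap. Kivelson and Emery [1] argued that it generically does so through topological defects: solitons in one dimension, as in polyacetylene [2], and antiphase walls in higher dimensions. They distinguished two routes to such walls. One is a Fermi-surface instability, described by Hartree–Fock theory and recognized by an empty mid-gap band and a wall spacing $1/x$. The other is phase separation frustrated by the Coulomb force. For the two-dimensional Hubbard model they named stripes and phase separation as the best known Hartree–Fock states, without deciding between them.

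Hartree–Fock stripes were found in 1989 [3] and have been mapped numerically at moderate coupling [4]. The elliptic soliton lattice is the known solution of the scalar one-dimensional Peierls problem [5]. It was carried over to spin-density waves by assuming collinear order that varies in one direction [6]. Rigorous work identifies the ground state at half filling [7], and finds mixed phases on doping when only homogeneous states are compared [8]. To our knowledge, walls have not been shown to minimize the Hartree–Fock energy in more than one dimension.

In this paper we minimize over all states, including spirals, noncoplanar textures, crossed walls and phase-separated states. Section II states the results and Section III gives two common estimates. Sections IV and V treat the two lattices.

## II. The Hubbard antiferromagnet

The sites $r$ form a torus $\Lambda=(\mathbb Z/N\mathbb Z)^d$, with $N$ a power of two. The hopping $T$ has dispersion
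$$\varepsilon_k=-2\cos k_1-2\alpha\sum_{i\ge2}\cos k_i ,$$
and anticommutes with $S_r=(-1)^{r_1+\dots+r_d}$. For a one-particle density matrix $0\le\varrho\le1$, put $n_r={\rm tr}\,\varrho_{rr}$ and $m_r={\rm tr}\,\sigma\varrho_{rr}$. Up to a constant, the Hartree–Fock energy is
$$\mathcal E(\varrho)={\rm Tr}\,T\varrho+\frac U4\sum_r\big[(n_r-1)^2-|m_r|^2\big].$$
A *ground state* is a minimizer with $N_h=x|\Lambda|$ holes. By Lieb's variational principle [9], this includes every optimal Slater determinant.

We take $N$ large after the other parameters are fixed, so momentum averages $\langle\cdot\rangle$ may be treated as integrals. Constants $c,C>0$ do not depend on $U,\alpha,N$.

*The Undoped State:* At $x=0$ the ground state is the Néel state [7]. Its energy $\mathcal E_0$ and half-gap $\Delta$ are given by
$$\frac1U=\tfrac12\big\langle(\varepsilon^2+\Delta^2)^{-1/2}\big\rangle,\qquad \mathcal E_0=\frac{|\Lambda|\Delta^2}U-\tfrac12{\rm Tr}\sqrt{T^2+\Delta^2}.$$
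Write $\lambda=\ln(1/\Delta)$. For any state define
$$b_r=\tfrac U2m_r=\Delta S_r\beta_r,\qquad \phi_r=\tfrac U2(n_r-1),\qquad H=T-b\cdot\sigma .$$
The Néel state has $\beta$ equal to a constant unit vector.

*The Doped Insulator:* For $0<\kappa<1$, let $K(\kappa)$ be the complete elliptic integral and put
$$E_\pm=\frac{1\pm\kappa}{2\sqrt\kappa},\qquad h_\kappa=\frac2\pi\int_0^{\pi/2}\sqrt{E_-^2+\sin^2t}\;dt .$$

**Theorem 1 (coupled chains).** Let $d\ge2$. Let $U$, $\alpha$ and $\Delta/\alpha$ tend to zero, with $x/\Delta\to[4\sqrt\kappa K(\kappa)]^{-1}$, which can be any positive number. Then any sequence of ground states has the following properties.

**i)** Fix any $L$, and consider boxes of length $L/\Delta$ along the chains and width $L\alpha/\Delta$ across them. In all but a fraction $o(1)$ of these boxes, $\beta$ is within $o(1)$ in mean square of
$$\mathbf e\,\sqrt\kappa\;{\rm sn}\big(2K(\kappa)\,x\,r_1+s_0,\ \kappa\big)$$
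for some unit vector $\mathbf e$ and phase $s_0$. The sign changes are flat walls a distance $1/x$ apart.

**ii)** The Hartree potential $\phi$ is $o(\Delta)$ in mean square. The operator $H/\Delta$ has $o(x)$ levels per site in any closed subinterval of $\pm(E_-,E_+)$. It has $2x+o(x)$ levels per site between these two gaps, and $1-x+o(x)$ below the lower one.

**iii)** $(\mathcal E-\mathcal E_0)/|\Lambda|=h_\kappa\Delta x-E_-^2\Delta^2/2\pi+o(\Delta^2)$.

For the isotropic square lattice, let $x_c\simeq\lambda\Delta/(\sqrt2\pi^2)$ be the doping at which the free Fermi level is $-\Delta/\sqrt2$. Fix $0<\theta\le1/200$, and call a site *nonmagnetic* if $|\beta_r|^2\le\theta$.

**Theorem 2 (square lattice).** Let $d=2$, $\alpha=1$, and let $U$ be small. For every $0<x\le x_c$ and every ground state, the following hold uniformly in $x$, with $N_0=N_h/x_c$.

**i)** There are $N_0[1+O(\sqrt{\ln\lambda/\lambda})]$ nonmagnetic sites. All but $O(N_0\ln\lambda/\lambda)$ of the other sites have $\big||\beta_r|^2-1\big|\le\theta$.

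**ii)** Let $0<s\le1$. A translation of length at most $\Delta^{-1}\lambda^{-s}$ moves at most $CN_0/(s^2\ln\lambda)$ nonmagnetic sites out of the nonmagnetic set.

By i), a stripe with a bounded number of holes per unit length would have a nonmagnetic core of width $O(1/x_c)=O(\Delta^{-1}\lambda^{-1})$. By ii), this is impossible for $x\le x_c/2$ and small $U$. Spirals of uniform amplitude are excluded there by i).

## III. Concerning the size and smoothness of the order parameter

Time reversal combined with $S$ sends $H$ to $-H$, so the spectrum of $H$ is symmetric. For $h\ge0$,
$$\mathcal E(\varrho)-h\Delta N_h={\rm Tr}(H+h\Delta)(\varrho-\tfrac12)+\sum_r\frac{|b_r|^2+\phi_r^2}U\ \ge\ F_h(b)+\sum_r\frac{\phi_r^2}U,\tag1$$
where
$$F_h(b)=\sum_r\frac{|b_r|^2}U-\tfrac12{\rm Tr}\max(|H|,h\Delta).$$
If $b$ is replaced by any other field, the equality in (1) becomes $\le$.

Put $A=T^2+|b|^2$ and $A_0=T^2+\Delta^2$. The gap equation gives
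$$2(F_h(b)-\mathcal E_0)=F_{\rm amp}+F_{\rm grad}-{\rm Tr}(h\Delta-|H|)_+,\tag2$$
$$F_{\rm amp}=\tfrac12{\rm Tr}\,A_0^{-1/2}(\sqrt A-\sqrt{A_0})^2,\qquad F_{\rm grad}={\rm Tr}\sqrt A-{\rm Tr}|H| .$$
This refines the convexity argument of Kennedy and Lieb [7].

**Lemma 1.** In both theorems, ground states satisfy $|\beta_r|\le M$ for a constant $M$.

*Proof.* Let $I(y)=\langle(\varepsilon^2+y^2)^{-1}\rangle$. Near $\varepsilon=0$, the density of states is bounded above and below for the chains. For the square lattice it is $(2\pi^2)^{-1}\ln(1/|\varepsilon|)+O(1)$. With $J=1$ and $J=\lambda$ respectively,
$$I(y)\le CJ/y\quad(y\ge\Delta),\qquad\int_\Delta^yI\ge cJ\ln(y/\Delta)\quad(\Delta\le y\le\tfrac12).$$
The gap equation reads
$$\frac1U=\frac1\pi\int_0^\infty I\big(\sqrt{y^2+\Delta^2}\big)dy\ \ge\ \frac1\pi\int_\Delta^\infty I.$$

Let $\Theta=\max_r(|b_r|,|\phi_r|)\le U/2$, and suppose $\Theta\ge\Delta$. A ground state fills the levels of $H+\phi$ up to some $\mu$. The free Fermi level is $O(\Delta)$, so $V=\phi-\mu-b\cdot\sigma$ has norm at most $y_0/2$, with $y_0=C\Theta$. Now $\varrho-\frac12=-\frac12{\rm sgn}(T+V)$, where ${\rm sgn}\,0\in[-1,1]$, and
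$$\tfrac12{\rm sgn}E=\frac1\pi{\rm Re}\Big[\int_{y_0}^\infty\frac{dy}{E-iy}+\frac{y_0}{E-iy_0}\Big]+O\Big(\frac{y_0^2}{E^2+y_0^2}\Big).$$
With $R=(T-iy)^{-1}$, insert
$$(T+V-iy)^{-1}=R-RVR+RV(T+V-iy)^{-1}VR$$
and take the block at site $r$.

We have ${\rm Re}\,R_{rr}=0$, $\|(RfR)_{rr}\|\le\|f\|I(y)$ and $\int_{y_0}^\infty R^2dy=iR(y_0)$. Also $T^2+y_0^2\le\frac94[(T+V)^2+y_0^2]$. Hence every contribution except $\int R(\phi-b\cdot\sigma)R\,dy$ is $O(\Theta J)$.

Since $R$ is spin independent, $\phi$ feeds only $n_r$ and $b$ only $m_r$. Therefore
$$\Theta\le U\Theta\Big[\frac1\pi\int_{y_0}^\infty I+CJ\Big].$$
This forces $\int_\Delta^{y_0}I\le CJ$, so $y_0\le C\Delta$. ∎

Let $\hat\beta_p$ be the unitary Fourier transform of $\beta$. Write $\varepsilon=\varepsilon_k$, $\varepsilon'=\varepsilon_{k+p}$, $E=\sqrt{\varepsilon^2+M^2\Delta^2}$, and similarly $E'$. Define
$$\Gamma(p)=\big\langle\mathbf 1(\varepsilon\varepsilon'\le0)\max(\varepsilon^2/E^3,\ \varepsilon'^2/E'^3)\big\rangle .$$

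**Lemma 2.** Suppose $|\beta|\le M$.

**a)** $F_{\rm grad}\ge\frac14\Delta^2\sum_p|\hat\beta_p|^2\,\Gamma(p)$.

**b)** Let $h\le0.72$. Suppose that for each $t\le h$ there is a subspace of dimension $N'(t)$ on which $\|H\psi\|\le t\Delta\|\psi\|$ and $\||\beta|\psi\|\ge0.99\|\psi\|$. Then $\Delta\int_0^hN'(t)\,dt\le0.995\,F_{\rm grad}$.

*Proof.* Let $W=H^2-A=-\{T,b\cdot\sigma\}$ and $X=(A+y^2)^{-1/2}W(A+y^2)^{-1/2}$. Since $SXS=-X$, the eigenvalues of $X$ form pairs $\pm x_j(y)$, ordered decreasingly. The integral formula for the square root gives
$$F_{\rm grad}=-\frac1\pi\int_0^\infty\sum_j\ln\big(1-x_j(y)^2\big)\,dy.\tag3$$

For a), use $-\ln(1-x^2)\ge x^2$ and $A\le T^2+M^2\Delta^2$. Integrating over $y$ gives
$$F_{\rm grad}\ge\frac{\Delta^2}2\sum_p|\hat\beta_p|^2\Big\langle\frac{(\varepsilon-\varepsilon')^2}{EE'(E+E')}\Big\rangle .$$
Where $\varepsilon\varepsilon'\le0$, the fraction is at least half the maximum appearing in $\Gamma$.

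For b), measure energies in units of $\Delta$. Put $c_0=0.99$ and $t_j=\inf\{t:N'(t)\ge j\}$. A unit vector in the subspace for $t$ has $\|T\psi\|\ge c_0-t$, so $(\psi,A\psi)\ge c_0^2+(c_0-t)^2$. By min–max,
$$x_j(y)\ge\frac{a_j-t_j^2}{a_j+y^2},\qquad a_j=c_0^2+(c_0-t_j)^2 .$$
The $j$th term of (3) is therefore at least
$$2\sqrt{a_j}-t_j-\sqrt{2a_j-t_j^2}=2\sqrt{a_j}-2c_0\ \ge\ (\sqrt3-1)c_0-t_j .$$
Finally, $\int_0^hN'\le\sum_j(h-t_j)$ and $0.72<0.995(\sqrt3-1)c_0$. ∎

## IV. Coupled chains

At weak coupling, an electron at the Fermi surface samples $\beta$ along a straight line, as in Eilenberger's theory [10]. We first solve the problem on one line, for a vector order parameter, using the Weyl-function methods of Johnson–Moser, Kotani and Craig [11]. We then show that the lines can all be optimal only if the walls are flat.

*One Line:* Let $\beta(s)\in\mathbb R^3$ be a bounded stationary random process. Put $B=\beta\cdot\sigma$, $q=\mathbb E|\beta|^2$ and $D=-i\tau_3\partial_s+\tau_1B$, where the $\tau_i$ are a second set of Pauli matrices. Primes denote $d/ds$.

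For ${\rm Im}\,\zeta=\eta>0$, the equation $D\psi=\zeta\psi$ reads $\psi'=\mathcal L\psi$, with $\mathcal L=i\zeta\tau_3+\tau_2B$. Its solutions $\psi=(u,v)$ obey $(|u|^2-|v|^2)'=-2\eta|\psi|^2$. So those decaying at $+\infty$ form a graph $v=au$, and those decaying at $-\infty$ form a graph $u=\tilde av$. The $2\times2$ matrices $a,\tilde a$ have norms uniformly below 1, and
$$a'=-2i\zeta a+iB+iaBa,\qquad\tilde a'=2i\zeta\tilde a-iB-i\tilde aB\tilde a .$$
Define
$$Z=\begin{pmatrix}0&\tilde a\\a&0\end{pmatrix},\qquad\mathcal G=\frac{1+Z}{1-Z},\qquad w=\zeta-\tfrac12\mathbb E\,{\rm tr}\,Ba,\qquad\gamma={\rm Im}\,w .$$
The Green function of $D$ at coincident points, averaged over its two one-sided limits, is $i\mathcal G/2$. The matrix $\mathcal G\tau_3$ equals $+1$ on the first graph and $-1$ on the second, so
$$(\mathcal G\tau_3)^2=1,\qquad(\mathcal G\tau_3)'=[\mathcal L,\mathcal G\tau_3].\tag4$$

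The equations for $a$ and $\tilde a$ give
$$\big({\rm tr}\,(\partial_\zeta a)(1-\tilde aa)^{-1}\tilde a\big)'=-i\,{\rm tr}\big[B\,\partial_\zeta a+2a(1-\tilde aa)^{-1}\tilde a\big],$$
$$\big(\ln\det(1-a\tilde a)\big)'=i\,{\rm tr}\,B(a-\tilde a),$$
$$\big(\ln\det(1-a^\dagger a)\big)'=2\,{\rm Im\,tr}(\zeta-Ba)-2\eta\,{\rm tr}\frac{1+a^\dagger a}{1-a^\dagger a},$$
and the mirror image of the last identity for $\tilde a$. By stationarity each derivative has mean zero, so
$$\partial_\zeta w=\tfrac14\mathbb E\,{\rm tr}\,\mathcal G,\qquad\frac\gamma\eta=\tfrac14\mathbb E\,{\rm tr}\frac{1+Z^\dagger Z}{1-Z^\dagger Z}.\tag5$$

Thus $w-\zeta$ is bounded and has nonnegative imaginary part. It behaves as $-q/2\zeta$ at $i\infty$. Consequently
$$w=\zeta+\int\frac{d\nu(E)}{E-\zeta},$$
where $\nu\ge0$ has bounded density and mass $q/2$.

Since ${\rm Re}\,\mathcal G>0$, the function ${\rm Re}\,\partial_\zeta w$ is the Poisson integral of a positive measure $\mathcal N$, the density of states. Both $\nu$ and $\mathcal N$ are even, because $\tau_2D\tau_2=-D$. The energy of the line is defined as
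$$\Omega(h)=\int_0^\infty\Big[\frac q{2\sqrt{1+\eta^2}}-\gamma(h+i\eta)+\eta\Big]d\eta=\tfrac12\int\ln\big(4|E^2-h^2|\big)\,d\nu(E).$$
The second form follows by cutting off the $\eta$ integral and using monotone convergence. Its value may be $+\infty$.

**Proposition 1.** We have
$$\Omega(h_\kappa)\ge\Omega_*:=\tfrac12h_\kappa^2-\tfrac12E_-^2-\tfrac14 .$$
Equality holds if and only if, almost surely, $\beta(s)=\mathbf e\sqrt\kappa\,{\rm sn}(s/\sqrt\kappa+s_0,\kappa)$. In that case $\mathcal N$ vanishes on $\pm(E_-,E_+)$, and $\mathcal N(0,h_\kappa)=\pi/(4\sqrt\kappa K)$.

*Proof.* **1) The bound.** We may assume $\Omega$ is finite. The function $\Phi(h)=\Omega(h)-h^2/2$ has second derivative $-\mathcal N$, so it is concave.

Let $\omega$ be the law of $\sqrt{E_-^2+\sin^2t}$ for uniform $t$. It has mean $h_\kappa$ and support $[E_-,E_+]$. Under $\omega$, the variable $h^2$ has the arcsine law on an interval of length 1. Hence
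$$g(E)=\tfrac12\int\ln\big(4|E^2-h^2|\big)\,d\omega(h)$$
vanishes for $E_-\le|E|\le E_+$ and is positive elsewhere. Jensen's inequality gives
$$\Phi(h_\kappa)\ge\int\Phi\,d\omega=\int g\,d\nu-\tfrac12E_-^2-\tfrac14\ \ge\ -\tfrac12E_-^2-\tfrac14 .$$
Equality holds exactly when $\mathcal N=0$ on the *gaps* $\pm(E_-,E_+)$ and $\nu=0$ on the remaining *bands*.

**2) Equality makes $\mathcal G$ algebraic.** Inside the bands $w$ is then real and analytic, so $\gamma/\eta-{\rm Re}\,\partial_\zeta w\to0$ as $\eta\to0$. By (5),
$$\frac\gamma\eta-{\rm Re}\,\partial_\zeta w=\tfrac12\sum_{n\ge1}\mathbb E\big[{\rm tr}(Z^\dagger Z)^n-{\rm Re\,tr}\,Z^{2n}\big]\ge\tfrac14\mathbb E\|Z-Z^\dagger\|_2^2 .$$
Here each term is nonnegative by Hölder's inequality. Fatou's lemma shows that, almost surely, $Z$ is Hermitian almost everywhere on the bands. It also gives $\|Z\|<1$ there, since $\gamma/\eta$ stays bounded. So $\mathcal G$ is Hermitian almost everywhere on the bands.

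On the gaps, $\mathcal N=0$ makes $\mathcal G$ analytic and anti-Hermitian. For a fixed vector $\chi\neq0$, the Herglotz function $i(\chi,\mathcal G\chi)$ therefore has argument $\pi/2$ on the bands. In each gap it is real and increasing, so its argument is $\pi$ up to some point $\mu_j$ and then $0$. Its exponential representation gives
$$(\chi,\mathcal G\chi)={\rm const}\,\frac{(\zeta-\mu_1)(\zeta-\mu_2)}{\sqrt{\mathcal R}},\qquad\mathcal R=(\zeta^2-E_-^2)(\zeta^2-E_+^2).$$

**3) The profile.** By polarization, and since $\mathcal G\to1$ at $i\infty$,
$$Q:=\sqrt{\mathcal R}\,\mathcal G\tau_3=\tau_3\zeta^2+Q_1\zeta+Q_0 .$$
By stationarity and continuity this holds for all $s$. Equation (4) says $Q'=[\mathcal L,Q]$ and $Q^2=\mathcal R$. Put $c_1=E_-^2+E_+^2$. Comparing the higher powers of $\zeta$ gives
$$Q_1=-i\tau_2B,\qquad Q_0=\tfrac12(|\beta|^2-c_1)\tau_3+\tfrac i2\tau_1B'.$$
The remaining coefficients give
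$$[B,B']=0,\qquad\beta''=2(|\beta|^2-c_1)\beta,\qquad|\beta'|^2=(\kappa-|\beta|^2)(\kappa^{-1}-|\beta|^2).$$
The first two equations confine $\beta$ to a line through the origin. Solutions with $|\beta|^2\ge\kappa^{-1}$ are unbounded, and the others are the stated sn functions.

**4) The converse.** It is classical [5] that the scalar Dirac operator with this periodic potential has exactly the two gaps $\pm(E_-,E_+)$. By Floquet theory $\gamma=0$ on its spectrum, so equality holds.

Its $\Phi$ is affine in the gap, with slope $-\mathcal N(0,h_\kappa)$, and touches the lower bound at $h_\kappa$. Matching derivatives gives
$$\mathcal N(0,h_\kappa)=E_-\frac{dE_-}{dh_\kappa}=\Big[\int h^{-1}d\omega\Big]^{-1}=\frac\pi{4\sqrt\kappa K(\kappa)},$$
where the last step is Gauss's arithmetic–geometric mean formula. ∎

*From the Lattice to Lines:* Rescale positions and momenta by
$$X=\tfrac\Delta2(r_1,\ r_\perp/\alpha),\qquad P=\tfrac2\Delta(p_1,\ \alpha p_\perp).$$
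The lattice spacing in $X$ tends to zero. Regard $\beta$ as a step function of $X$, shifted by a uniform random vector. Suppose that $\beta$ is bounded and that
$$|\Lambda|^{-1}\sum_p|\hat\beta_p|^2\ln(1+|P|)\le C.\tag6$$
By the Kolmogorov–Riesz criterion, a subsequence then converges in law in $L^2_{\rm loc}$ to a stationary field on $\mathbb R^d$.

Restrict this field to a line $X=s\,v$, with $v=(1,\sin k_2,\dots,\sin k_d)$. A bar will denote the average over $k_\perp$ of the corresponding one-line quantity. Put
$$f=\frac{\pi\,[F_h(b)-F_h(0)]}{|\Lambda|\Delta^2}.$$

**Lemma 3.** The density of states per site of $H/\Delta$, divided by $\Delta$, converges vaguely to $\bar{\mathcal N}/\pi$. Moreover $\liminf f\ge\bar\Omega(h)$. If $|\Lambda|^{-1}\sum_p|\hat\beta_p|^2|P|^2$ is bounded, then $f\to\bar\Omega(h)$.

*Proof.* With $R=(T-\Delta\zeta)^{-1}$, define
$$\mathcal D(\zeta)=\frac{\ln\det(1-R\,b\cdot\sigma)}{|\Lambda|\Delta}=-\sum_{n\ge2}\frac{{\rm Tr}(R\,b\cdot\sigma)^n}{n|\Lambda|\Delta}.$$
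The series converges for large $\eta$. Estimating two factors in Hilbert–Schmidt norm bounds its $n$th term by $C(M/\eta)^{n-2}/\eta$. The same estimate shows that each term is Lipschitz in the mean-square norm of $\beta$. The Born series for $D$ obeys the same bounds. By (6), it thus suffices to treat each term after smoothing $\beta$ to a fixed bounded range of $P$.

Only even $n$ then contribute. The $n$th term is a multilinear Fourier multiplier in $\beta$, with symbol
$$\Delta^{n-1}\Big\langle\prod_{j=1}^n\big[(-1)^j\varepsilon_{k+p^{(1)}+\dots+p^{(j)}}-\Delta\zeta\big]^{-1}\Big\rangle .$$
On each of the two Fermi sheets, use the variables $\xi=\varepsilon_k/\Delta$ and $k_\perp$. Then
$$\varepsilon_{k+p}/\Delta=\xi\pm P_1+\sum_{i\ge2}P_i\sin k_i+o(1),$$
because $\alpha\to0$ and $\Delta/\alpha\to0$. The integrand and its $P$ derivatives are dominated by $C/(1+\xi^2)$. On the left sheet, reverse the signs of $\xi$ and $k_\perp$. The symbol then converges, with all derivatives on compact sets, to the $k_\perp$ average of
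$$\frac12\sum_\pm\int\frac{d\xi}{2\pi}\prod_j\Big[\pm(-1)^j\big(\xi+v\cdot(P^{(1)}+\dots+P^{(j)})\big)-\zeta\Big]^{-1}.$$
This is half the symbol of the corresponding term for $D$, per unit length. After a smooth cutoff the real-space kernels converge in $L^1$, and the correlation functions of $\beta$ converge boundedly. With (5), we obtain
$$\mathcal D(\zeta)\to-i(\bar w-\zeta)$$
for large $\eta$.

Since $\|H-T\|\le M\Delta$, the operator $H$ has at most $Ct|\Lambda|$ levels in any interval $[-t,t]$ with $t\ge\Delta$. This bounds $\partial_\zeta\mathcal D$ locally uniformly, and gives $|\partial_\eta{\rm Re}\,\mathcal D|\le C(1+1/\eta)$. Vitali's theorem extends the limit to all $\eta>0$, which proves the first claim.

For the energy, the gap equation gives
$$f=\int_0^\infty\Big[\Delta I\big(\Delta\sqrt{1+\eta^2}\big)\,|\Lambda|^{-1}\sum_r|\beta_r|^2-{\rm Re}\,\mathcal D(h+i\eta)\Big]d\eta .$$
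On $[0,Y]$, dominated convergence gives the truncated $\bar\Omega(h)$, because $\Delta I(\Delta\eta)\to1/2\eta$.

For large $\eta$, the terms with $n\ge3$ and the dependence on $h$ are $O(\eta^{-2})$. The integrand is then
$$\frac\Delta{2|\Lambda|}\sum_p|\hat\beta_p|^2\Big\langle\Big|\frac1{\varepsilon_k-i\Delta\eta}-\frac1{\varepsilon_{k+p}-i\Delta\eta}\Big|^2\Big\rangle+O(\eta^{-2}).$$
The sum is nonnegative, and it is $O(\eta^{-3})$ under the additional hypothesis. Letting $Y\to\infty$ proves the other two claims. ∎

*Proof of Theorem 1:* **1) Compactness.** The free Fermi sea has energy at most $\mathcal E_0+C\Delta^2|\Lambda|$. So (1) and (2) with $h=0$ give
$$F_{\rm grad}\le C\Delta^2|\Lambda|,\qquad\sum_r\phi_r^2\le CU\Delta^2|\Lambda| .$$

For fixed $k_\perp$, the sets $\{\varepsilon_k>0\}$ and $\{\varepsilon_{k+p}>0\}$ are arcs of the $k_1$ circle, each of length close to $\pi$. Their centres differ by $p_1$. For a fixed fraction of the values of $k_\perp$, their lengths differ by at least $c\alpha|p_\perp|$. Their symmetric difference then contains an interval of length $c\Delta|P|$, at one end of which $\varepsilon$ or $\varepsilon'$ vanishes linearly. Hence $\Gamma(p)\ge c\ln|P|-C$, and Lemmas 1 and 2a give (6).

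**2) A trial state.** Set $h=h_\kappa$. Take the sn profile, with its period adjusted by $o(1)$ to fit the torus, and fill the lowest $|\Lambda|-N_h$ levels of its Hamiltonian $H^*$.

By Lemma 3, Proposition 1 and spectral symmetry, this differs from filling up to $-h\Delta$ by $o(\Delta|\Lambda|)$ levels. Each such level has energy $O(\Delta)$.

The symmetry $H^*\to-H^*$ acts site by site. So $|n_r-1|$ is bounded by the local weight of levels of energy $O(\Delta)$, which is at most $C\Delta^2I(\Delta)\le C\Delta$. The Hartree energy is therefore $O(U\Delta^2|\Lambda|)$, and is negligible.

By (1) and Lemma 3, the ground states satisfy $\limsup f\le\Omega_*$.

**3) Flatness.** Any limit field now has $\bar\Omega\le\Omega_*$. By Proposition 1, for almost every $k_\perp$, it is an sn wave on almost every line in the direction $v$. All these waves have the same period $\ell=4\sqrt\kappa K$ in $X_1$.

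So, almost surely, the field is invariant under translation by $\ell v$ for almost every $k_\perp$. Its invariance group is closed and contains all differences $\ell(v-v')$ of these vectors. These differences fill a set of positive measure in the hyperplane $X_1=0$, so the group contains that hyperplane. The field therefore depends only on $X_1$, and it is a single sn wave.

This holds for every subsequence, which proves i). Lemma 3 and spectral symmetry give ii). Finally,
$$F_h(0)-\mathcal E_0=\frac{|\Lambda|\Delta^2}\pi\Big(\frac14-\frac{h^2}2+o(1)\Big),$$
which together with $f\to\Omega_*$ gives iii). ∎

## V. The square lattice

Now the Fermi surface passes through saddle points, and most low-energy electrons are slow. Slow electrons respond to the local value of $|\beta|$, and they penalize the smooth core of a wall by a factor $\lambda$. Define
$$W_h(u)=\int\Big[\frac{(\sqrt{\xi^2+u}-\sqrt{\xi^2+1})^2}{2\sqrt{\xi^2+1}}-\big(h-\sqrt{\xi^2+u}\big)_+\Big]d\xi .$$
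Direct integration gives $W_h(0)=\frac12-h^2$, and $W_h(1)=0$ for $h\le1$. It also gives
$$W_h'(u)=\ln\big(h+\sqrt{h^2-u}\big)\quad(u<h^2),\qquad W_h'(u)=\tfrac12\ln u\quad(u>h^2).$$
At the Chandrasekhar–Clogston value $h_c=1/\sqrt2$ [12], $W_{h_c}$ is thus positive except at $u=0$ and $u=1$. Also $W_{h_c}(u)\ge cu$ on $[0,\theta]$.

Put
$$\Lambda_1=\big\{r:\big||\beta_r|^2-1\big|>\theta\big\},\qquad G=\sum_{|p|\ge\Delta}|\hat\beta_p|^2\ln^2(e|p|/\Delta).$$

**Proposition 2.** If $|\beta|\le M$ and $0\le h\le0.72$, then
$$\frac{F_h(b)-\mathcal E_0}{\Delta^2}\ge\frac\lambda{2\pi^2}\sum_{r\in\Lambda_1}W_h(|\beta_r|^2)+cG-C|\Lambda_1|\ln\lambda .$$

*Proof.* **1) Gradients.** In rotated coordinates, $\varepsilon=4\sin k'\sin k''$. The shift $p$ becomes $(p',p'')$, and by symmetry we may take $p'\ge|p''|$. Then $p'\ge|p|/2$ and $p'+|p''|\le\pi$.

Consider the region $-p'/2<k'<0$, $|k''|<\pi/4$, with $k''$ of the same sign as $p''$. There $\varepsilon\varepsilon'\le0$, and $|\varepsilon|$ is comparable to $|k'k''|$. Integration gives $\Gamma(p)\ge c\ln^2(e|p|/\Delta)$ for $|p|\ge\Delta$. By Lemma 2a,
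$$F_{\rm grad}\ge c\Delta^2G .$$

**2) Wave packets.** Divide the Brillouin zone into dyadic square shells around the two saddle points. Shell $j$ lies at distance comparable to $2^{-j}$, and the last shell is a pair of solid squares of side comparable to $\sqrt\Delta$. There are $O(\lambda)$ shells.

Tile shell $j$ by square cells $\mathcal C$ of side $2\pi/\ell_j$, where $\ell_j$ is a power of two comparable to $2^{-j/2}/\Delta$. Choose a value $\xi_{\mathcal C}$ of $\varepsilon/\Delta$ in each cell. The product form of $\varepsilon$ gives
$$|\varepsilon/\Delta-\xi_{\mathcal C}|\le C2^{-j/2}\ \text{ on }\mathcal C,\qquad\sum_{\mathcal C\subset{\rm shell}\ j}\frac{\ell_j^{-2}}{1+\xi_{\mathcal C}^2}\le C\Delta.\tag7$$

The packets $\psi(r')=\ell_jN^{-2}\sum_{k\in\mathcal C}e^{ik(r'-r)}$, with centres $r\in r_0+\ell_j\mathbb Z^2$ and either spin, form an orthonormal basis. We average all estimates over $r_0$, so that each site is a centre with probability $\ell_j^{-2}$. The density of a packet is a Fejér kernel $f_j(r'-r)$. Define
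$$\delta_{j,r}=2^{-j/2}+\Big(\sum_{r'}f_j(r'-r)|\beta_{r'}-\beta_r|^2\Big)^{1/2},\qquad\mathcal X=\sum_{r\in\Lambda_1}\sum_j\delta_{j,r}.$$

Split $\beta=\beta^<+\beta^>$ with a smooth Fourier cutoff between $\Delta$ and $2\Delta$. The slow part obeys $|\beta^<_{r'}-\beta^<_r|\le C\Delta|r'-r|$, so it contributes at most $C2^{-j/4}$ to $\delta_{j,r}$. The squared contributions of $\beta^>$, summed over all $r$, are at most
$$Y_j=C\sum_{|p|\ge\Delta}|\hat\beta_p|^2\min(1,\ell_j|p|).$$
Since $\sum_j(j+1)Y_j\le CG$, two applications of Cauchy–Schwarz give
$$\mathcal X\le C|\Lambda_1|+C\sqrt{|\Lambda_1|\,G\ln\lambda}.\tag8$$

**3) Packets are approximate eigenvectors.** In steps 3–5, operators are measured in units of $\Delta$. For a given packet, write $\xi=\xi_{\mathcal C}$, $\delta=\delta_{j,r}$ and $E_\psi=\sqrt{\xi^2+|\beta_r|^2}$. We claim that
$$\|(|H|-E_\psi)\psi\|+\|(\sqrt A-E_\psi)\psi\|\le C\delta.\tag9$$

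Let $B_r=S\,\beta_r\cdot\sigma$ be the staggered field frozen at its value at $r$. It anticommutes with $T$, so
$$H\psi=(\xi-B_r)\psi+\chi_1,\qquad H(\xi-B_r)\psi=E_\psi^2\psi+\chi_2,$$
with $\|\chi_1\|\le C\delta$ and $\|\chi_2\|\le CE_\psi\delta$. The first bound follows from
$$(|H|-E_\psi)\psi=(|H|+E_\psi)^{-1}(H\chi_1+\chi_2).$$
For the second, apply $(\sqrt A+E_\psi)^{-1}$ to
$$(A-E_\psi^2)\psi=(T+\xi)(T-\xi)\psi+(|\beta|+|\beta_r|)(|\beta|-|\beta_r|)\psi ,$$
and use $T^2\le A$ and $|\beta|^2\le A$. The case $E_\psi=0$ follows by continuity.

**4) The amplitude term.** Bound $A_0^{-1/2}$ from below on each cell, and keep only the packets centred in $\Lambda_1$. By (7) and (9), each contributes to $F_{\rm amp}$ at least
$$\frac{(E_\psi-\sqrt{\xi^2+1})^2}{2\sqrt{\xi^2+1}}-\frac{C\delta}{1+\xi^2}.$$

**5) Levels in the gap.** Fix $t\le h$, and let $\Pi_t$ project onto $|H|\le t$. Unit vectors in its range have $\|T\psi\|\le1+M$. Their component in cells with $|\xi_{\mathcal C}|>\xi_0$ therefore has norm at most $\theta$, if the constant $\xi_0$ is large.

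Split the other packets into three classes:

- $P_1$ projects onto those centred in $\Lambda_1$ with $E_\psi\le t$;
- $P_2$ projects onto those centred in $\Lambda_1$ with $E_\psi>t$;
- $P_3$ projects onto those centred outside $\Lambda_1$.

Let $\mathbf 1_2$ be the indicator of $\{|\beta|^2<1-2\theta\}$. Within the range of $\Pi_t$, there is a subspace on which $P_1\psi=0$, $\|P_2\psi\|\le\theta\|\psi\|$ and $\|\mathbf 1_2P_3\psi\|\le\theta\|\psi\|$. Its codimension is at most
$${\rm rank}\,P_1+\theta^{-2}{\rm Tr}\,\Pi_tP_2+\theta^{-2}{\rm Tr}\,P_3\mathbf 1_2.\tag{10}$$
On this subspace $\|\mathbf 1_2\psi\|\le3\theta\|\psi\|$, so Lemma 2b applies to it.

Now integrate (10) over $t\in[0,h]$.

- The first term gives at most $\sum(h-E_\psi)_+$, summed over packets centred in $\Lambda_1$.
- In the second, (9) gives $\|\Pi_t\psi\|^2\le\min[1,C\delta^2/(E_\psi-t)^2]$. This integrates to at most $C\delta$, so by (7) the total is at most $C\Delta\mathcal X$.
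- In the third, $|\beta_r-\beta_{r'}|\ge\theta/2$ whenever $r\notin\Lambda_1$ and $\mathbf 1_2(r')=1$. The kernel $f_j$ is even, so this term is bounded by the errors $\delta_{j,r'}^2\le C\delta_{j,r'}$ at sites $r'\in\Lambda_1$. It too is at most $C\Delta\mathcal X$.

Since $\int_0^h{\rm rank}\,\Pi_t\,dt={\rm Tr}(h-|H|)_+$, we obtain
$${\rm Tr}(h-|H|)_+\le0.995\,F_{\rm grad}+\sum_{\text{centres in }\Lambda_1}(h-E_\psi)_++C\Delta\mathcal X .$$

**6) Conclusion.** Insert steps 4 and 5 into (2), and restore the units. By (7) and the logarithmic density of states, the packet sums contribute $\Delta^2[\lambda W_h(|\beta_r|^2)/2\pi^2+O(1)]$ to $F_h$ for each $r\in\Lambda_1$. The remaining part of $F_{\rm grad}$ contributes $c\Delta^2G$. Half of this absorbs the square root in (8), at the cost of $C\Delta^2|\Lambda_1|\ln\lambda$. ∎

*Proof of Theorem 2:* Use as a trial state the free Fermi sea at doping $x_c$ on a strip of $N_0$ sites, and the Néel state elsewhere. The boundary costs $O(N)$. Since $W_{h_c}(0)=0$ and $Ux_c^2=O(\Delta^2)$,
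$$\mathcal E\le\mathcal E_0+h_c\Delta N_h+CN_0\Delta^2$$
for large $N$. Combining this with (1), Lemma 1 and Proposition 2 gives, for every $h\le0.72$,
$$\sum_{r\in\Lambda_1}W_h(|\beta_r|^2)+\frac{cG}\lambda\le\sqrt2\,N_0(h_c-h)+\frac{C(N_0+|\Lambda_1|\ln\lambda)}\lambda .$$
We use this inequality three times.

**1)** At $h=0.6$, $W_h\ge c$ on $\Lambda_1$. Hence $|\Lambda_1|\le CN_0$.

**2)** At $h=h_c$, it gives $G\le CN_0\ln\lambda$. It also bounds two quantities by $CN_0\ln\lambda/\lambda$: the number of sites of $\Lambda_1$ that are not nonmagnetic, and the sum of $|\beta_r|^2$ over the nonmagnetic sites.

**3)** At $h=h_c\pm\sqrt{\ln\lambda/\lambda}$, use $W_h(u)=\frac12-h^2+O(u)$. The two signs bound the number of nonmagnetic sites from both sides, which proves i).

For ii), suppose a translation by $r'$ takes a nonmagnetic site $r$ to a site outside $\Lambda_1$. Then $|\beta_{r+r'}-\beta_r|\ge\frac12$. The slow part $\beta^<$ accounts for at most $C\lambda^{-s}$ of this difference. We may assume this is below $\frac14$, since otherwise the claim is trivial. The other part obeys
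$$\sum_r|\beta^>_{r+r'}-\beta^>_r|^2\le\frac{CG}{(s\ln\lambda)^2}\le\frac{CN_0}{s^2\ln\lambda}.$$
Sites that are carried into $\Lambda_1$ but out of the nonmagnetic set were bounded in 2). ∎

## VI. What does this say about the origin of stripes?

For coupled chains, the Fermi-surface route of Ref. [1] is now established within Hartree–Fock theory. Collinearity, flatness and the spacing $1/x$ all follow from minimization. The Néel order parameter vanishes in the limit for every $x/\Delta>0$, although the local amplitude survives.

On the isotropic square lattice, this route does not give filled stripes at weak coupling. Topological doping is therefore not a universal consequence of nesting. This supports the view of Ref. [1] that phase separation is the more robust tendency. Table I compares the two cases.

**Table I. Doping the weak-coupling Hubbard antiferromagnet**

| Property | Coupled chains | Square lattice |
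|---|---|---|
| Doping scale | $\Delta$ | $\Delta\ln(1/\Delta)$ |
| Defects | Flat antiphase walls | Wide nonmagnetic regions |
| Holes per unit wall length | One | Unbounded as $U\to0$ |
| Local amplitude | Elliptic profile | Close to $0$ or $\Delta$ |

Both theorems concern Hartree–Fock theory in a weak-coupling limit, and we have not estimated how small $U$ must be. They do not conflict with the stripes found numerically at moderate coupling [4]. Theorem 1 describes the state over any fixed number of wall spacings, and does not assert long-range order. Theorem 2 does not decide whether the nonmagnetic regions are macroscopic, or whether the Néel order reverses across them.
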